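\documentclass{amsart}
\usepackage{fullpage,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\FF}{\mathbb{F}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\ff}{\mathfrak{f}}
\newcommand{\fp}{\mathfrak{p}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}

\title{The relative class number one problem in genera 6 and 7 without a census}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kedlaya showed that exactly three curves of genus 6 or 7 over $\FF_2$ have an \'etale double cover with the same class number. His proof starts from a list of 40 Weil polynomials and finds the curves by a computer search through the Brill--Noether strata. We start from the same list and find the curves by hand. The polarization of the Prym variety excludes most of the list, and the rest reduces to class field theory on two elliptic curves.
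\end{abstract}

\maketitle

\section{Introduction}

The \emph{relative class number one problem} asks for the finite extensions of function fields over finite fields in which the class number does not grow. Kedlaya solved it in \cite{part1, part2, part3}. The first two papers leave open only the \'etale double covers of curves of genus 6 and 7 over $\FF_2$. We give a new proof of the main theorem of the third, which settles that case.

Curves are smooth, projective and geometrically connected over $\FF_2$. Morphisms, automorphisms and abelian subvarieties are defined over $\FF_2$. For a curve $Y$ we write $g_Y$ for its genus, $N_n(Y)$ for $\#Y(\FF_{2^n})$, and $a_n(Y)$ for the number of places of degree $n$. As in \cite{census}, a curve of genus 6 is \emph{Brill--Noether general} if it is not hyperelliptic, trigonal, bielliptic, or a plane quintic.

\begin{theorem}[{\cite[Theorem~1.2]{part3}}] \label{T:main}
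Consider the curves $C$ over $\FF_2$ having an \'etale double cover $C' \to C$ with $\#J(C')(\FF_2) = \#J(C)(\FF_2)$.
\begin{enumerate}
\item[(a)] Up to isomorphism, exactly two have genus $6$. Both are Brill--Noether general, and their automorphism groups are $C_3$ and $C_5$.
\item[(b)] Up to isomorphism, exactly one has genus $7$. It is bielliptic, and its automorphism group is the dihedral group $D_6$ of order $12$.
\end{enumerate}
\end{theorem}

Our starting point is that of \cite{part3}: the list of 40 possible Weil polynomials obtained by computer in \cite[Theorem~1.3(b)]{part1}, and reproduced in \cite[Table~2]{part3}. We need only the following part of it.

\begin{theorem}[{\cite{part1}}] \label{T:list}
For $C$ as in Theorem~\ref{T:main} of genus $6$ or $7$, the triple $(N_1,N_2,N_4)$ appears in Table~\ref{table:cases}. If the triple is $(5,15,35)$, then $(N_1,\dots,N_6) = (5,15,5,35,20,45)$.
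\end{theorem}

In \cite{part3}, the curves with these Weil polynomials are enumerated using Mukai's models and an orbit algorithm, in about eight hours of computation, and their double covers are then tested. In genus 6 one can instead consult the later complete census \cite{census}. We use the double cover from the outset. Its Prym variety is principally polarized and has one rational point. When we map $C'$ to a suitable abelian surface quotient of it, the points of small degree collide too often for the map to be birational onto its image. This produces maps of small degree out of $C$. No curves are enumerated, and every calculation below can be done by hand.

Several tools come from the study of curves with many points. The use of resultants and Hermitian forms to control polarizations is due to Serre \cite{serre} and Howe--Lauter \cite{howe-lauter}; see the survey \cite{howe}. Our treatment of a triple cover in \S\ref{sec:five} is close in spirit to Rigato \cite{rigato} and to the use of quadratic resolvents in \cite{part2}. The passage from a quartic cover to its cubic resolvent in \S\ref{sec:six} is Recillas's construction \cite{recillas}, in the form used for number fields by Baily \cite{baily}.

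\section{The structure of Prym varieties}
\label{sec:prym}

We write $F$ and $V$ for Frobenius and Verschiebung and put $t = F+V$. For an abelian variety $A$, let $T_n(A)$ be the trace of $F^n$. Let $h_A$ be the real Weil polynomial, which has degree $\dim A$ and satisfies $h_A(t)=0$. For any curve $Y$, expanding $\sum (\tau^2+\tau-2)^2 \geq 0$ over the roots $\tau$ of $h_{J(Y)}$ gives
\begin{equation} \label{eq:bound}
8N_1(Y) + 5N_2(Y) + 2N_3(Y) + N_4(Y) \leq 84 + 16g_Y.
\end{equation}

A separable double cover of $Y$ corresponds to a quadratic id\`ele class character $\xi$, whose conductor $\ff(\xi)$ has even multiplicities. The function $L(\xi,z)$ is the reversed Weil polynomial of the Prym variety $P_\xi$. Thus $L(\xi,1) = \#P_\xi(\FF_2)$ is the relative class number, and
\begin{equation} \label{eq:conductor}
\deg L(\xi,z) = 2\dim P_\xi = 2g_Y - 2 + \deg \ff(\xi).
\end{equation}
Let $i_n$ and $s_n$ count the inert and the split places of degree $n$. The Euler product gives, for $P_\xi$,
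\begin{equation} \label{eq:traces}
T_1 = i_1 - s_1, \quad T_2 = 2(i_2-s_2) - (i_1+s_1), \quad T_4 = 4(i_4-s_4) - 2(i_2+s_2) - (i_1+s_1).
\end{equation}

For $1 \leq m \leq 5$ there is exactly one elliptic curve $E_m$ with $m$ rational points, and $a_2(E_m) = 2,3,3,2,0$ respectively. We have
\[
(a_1,\dots,a_4)(E_3) = (3,3,2,0), \qquad (a_1,\dots,a_5)(E_5) = (5,0,0,5,4).
\]
The endomorphism rings of $E_3$ and $E_5$ are $\ZZ[\sqrt{-2}]$ and $\ZZ[i]$. For $m = 3,5$, the places of degree $m$ on $E_m$ are the fibers of $F-1$ over the nonzero rational points. Hence rational translations fix each of these places, and the automorphisms fixing the origin permute them simply transitively.

The simple abelian varieties over $\FF_2$ with one rational point were classified up to isogeny by Madan--Pal \cite{madan-pal} and Robinson. Those of dimension at most 6 are listed in \cite[\S 2]{part1}. Table~\ref{table:simple} copies their traces and adds the quantities $n_2 = 2T_1+T_2$ and $n_4 = 2n_2+T_4$, which are additive on products.

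\begin{table}[ht]
\small
\begin{tabular}{c|c|cccc|cc|cccccc|ccc}
 & $A_2$ & $A_1$ & $A_3$ & $A_4$ & $A_6$ & $A_7$ & $A_7'$ & $A_5$ & $A_8$ & $A_{10}$ & $A_{12}$ & $A_{30}$ & $A_{30}'$ & $A_9$ & $A_{14}$ & $A_{18}$\\
\hline
dim &1&2&2&2&2&3&3&4&4&4&4&4&4&6&6&6\\
$T_1$ &2&0&3&2&1&4&3&5&4&3&4&4&5&6&5&6\\
$T_2$ &0&8&$-1$&0&3&$-2$&5&1&4&5&6&8&$-1$&6&7&6\\
$T_4$ &$-8$&16&7&8&$-1$&10&$-11$&$-3$&0&13&$-2$&4&7&$-6$&15&18\\
\hline
$n_2$ &4&8&5&4&5&6&11&11&12&11&14&16&9&18&17&18\\
$n_4$ &0&32&17&16&9&22&11&19&24&35&26&36&25&30&49&54
\end{tabular}
\medskip
\caption{Simple abelian varieties with one rational point.}
\label{table:simple}
\end{table}

We will need the real Weil polynomials
\begin{gather*}
h_2 = t-2, \quad h_3 = t^2-3t+1, \quad h_4 = t^2-2t-2, \quad h_6 = t^2-t-5, \\
h_7 = t^3-4t^2+3t+1, \quad h_7' = t^3-3t^2-4t+13.
\end{gather*}
Up to sign, $\Res(h_2,h_6) = 3$, $\Res(h_3,h_6) = 4$, and $\Res(h_2,h_3) = \Res(h_4,h_6) = 1$. The resultant of $h_4$ or $h_6$ with $h_7$ or $h_7'$ is $\pm 1$.

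From now on, $C' \to C$ is a cover as in Theorem~\ref{T:main}, with $C$ of genus $g \in \{6,7\}$ and $N_n = N_n(C)$. Its character is $\chi$, its involution is $\iota$, and its Prym variety is $P = (1-\iota)J(C')$. Thus $\dim P = g-1$ and $P(\FF_2) = 0$.

\begin{lemma} \label{L:inert}
The curve $C$ is not hyperelliptic, and all its places of degree $1$ or $2$ are inert. Consequently
\[
N_1 = T_1(P), \qquad N_2 = n_2(P), \qquad N_4 = n_4(P) + 8s_4.
\]
\end{lemma}
\begin{proof}
By Theorem~\ref{T:list}, either $N_2 > 10$ or $N_4 > 34$, so $C$ is not hyperelliptic. A split place of degree 1 or 2 would give an effective divisor $D \neq \iota D$ of degree 2 on $C'$. Subtracting from $D$ the pullback of a rational point of $C$, we see that the class of $D - \iota D$ lies in $P(\FF_2) = 0$. Then $C'$ would be hyperelliptic, and so would its quotient $C$. The formulas follow from \eqref{eq:traces}.
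\end{proof}

\section{Abelian surfaces in the Prym variety}

Let $B$ be an abelian subvariety of a principally polarized abelian variety $(J,\lambda)$, with complement $B'$. Define $d(B)$ by $\deg(\lambda|_B) = d(B)^2$. The kernel of $\lambda|_B$ is the group scheme $B \cap B'$, so $d(B) = d(B')$. If $f$ is an integer polynomial with $f(t) = 0$ on $B'$, then $f(t)$ kills this kernel. Comparing degrees gives
\begin{equation} \label{eq:glue}
d(B) \mid \Res(h_B, f).
\end{equation}

The polarization of $J(C')$ restricts on $P$ to $2\lambda$ with $\lambda$ principal. This theorem of Mumford also holds in characteristic 2 \cite[Theorem~A]{achter}. For $B \subset P$, we compute $d(B)$ with respect to this $\lambda$.

Let $B \subset P$ be nonzero. Choose a divisor of degree 1 on $C'$, and let $\Phi\colon C' \to J(C') \to B^\vee$ be the Abel--Jacobi map followed by the dual of the inclusion of $B$. The map $\Phi \circ \iota + \Phi$ is constant and $B^\vee(\FF_2) = 0$, so $\Phi \circ \iota = -\Phi$. We attach the following notation to $B$.
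\begin{itemize}
\item $Z$ is the image of $\Phi$, and $W'$ is its normalization.
\item $k$ is the degree of $C' \to W'$.
\item $W = W'/\{\pm 1\}$, and $\chi_W$ is the character of $W' \to W$.
\end{itemize}
Then $\Phi$ induces a map $C \to W$ of degree $k$, along which $\chi_W$ pulls back to $\chi$. Since $Z$ generates $B^\vee$, the variety $B$ is an isogeny factor of the Prym variety of $\chi_W$. In particular $g_W \leq g_{W'} - \dim B$.

\begin{lemma} \label{L:surface}
The following statements hold.
\begin{enumerate}
\item[(a)] If $\dim B = 2$, then $Z$ has arithmetic genus $p_a = 1 + 4d(B)/k^2$.
\item[(b)] If $\dim B$ is $1$ or $2$, then $d(B) > 1$.
\item[(c)] If $B \sim A_6$, $d(B) = 3$ and $N_1 \geq 5$, then $k > 1$.
\item[(d)] If $B \sim A_3$, $d(B) \leq 4$ and $a_2(C) \geq 4$, then $k > 1$.
\end{enumerate}
\end{lemma}
\begin{proof}
Up to sign, $\Phi_*\Phi^*\colon B \to B^\vee$ is $2\lambda|_B$. Suppose $\dim B = 2$, and put $\Gamma = kZ$. The composite of $\Phi_*\Phi^*$ with the polarization defined by $\Gamma$ is multiplication by $\pm\Gamma^2/2$ \cite{matsusaka}. Taking degrees gives $\Gamma^2/2 = 4d(B)$, and (a) follows by adjunction.

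Suppose $d(B) = 1$. If $\dim B = 1$, then $k = 2$ and $g_W = 0$. If $\dim B = 2$, then $p_a \leq 5 < g_{C'}$, so $k = 2$; hence $p_a = 2$ and again $g_W = 0$. In both cases $C$ is hyperelliptic, contrary to Lemma~\ref{L:inert}. This proves (b).

Now suppose $\dim B = 2$ and $k = 1$. If $\Phi$ sends a set of $m$ geometric points into a set of size $m'$, then
\[
m - m' \leq p_a - g_{C'} \leq 4d(B) - 10.
\]
A point above an inert place of degree $n$ satisfies $F^n x = \iota x$, so its image lies in $\ker(1+F^n)$. On $A_6$, the degree of $1+F$ is the norm of $3+t$, which is 7. So in (c) we may take $m = 10$ and $m' \leq 7$, and we get $3 \leq 2$. On $A_3$, the degree of $1+F^2$ is the norm of $t^2+1 = 3t$, which is 9. So in (d) we may take $m = 16$ and $m' \leq 9$, and we get $7 \leq 6$.
\end{proof}

\section{Overview of the proof}

Theorem~\ref{T:main} follows from the next lemma, together with the descriptions of the three curves in Lemmas~\ref{L:genus7}, \ref{L:six} and~\ref{L:five}.

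\begin{lemma} \label{L:overview}
The isogeny class of $P$ is as shown in Table~\ref{table:cases}. For each row, the last column gives the number of isomorphism classes of curves $C$.
\end{lemma}

\begin{table}[ht]
\small
\begin{tabular}{c|c|c|c|c}
$g$ & $(N_1,N_2,N_4)$ & $P$ & See & $\#C$ \\
\hline
6 & $(4,14,18 \text{ or } 26)$ & $A_2 \times A_6^2$ & Lemma~\ref{L:hermitian} & 0 \\
6 & $(4,16,20)$ & $A_6 \times A_7'$ & Lemma~\ref{L:surface}(b) & 0 \\
6 & $(5,11,31 \text{ or } 39)$ & $A_6 \times A_7$ & Lemma~\ref{L:surface}(b) & 0 \\
6 & $(5,13,25)$ & $A_2 \times A_4 \times A_6$ & Lemma~\ref{L:bielliptic} & 0 \\
6 & $(5,15,35)$ & $A_4 \times A_7'$ & Lemma~\ref{L:surface}(b) & 0 \\
6 & $(5,15,35)$ & $A_2 \times A_{10}$ & \S\ref{sec:five} & 1 \\
6 & $(6,10,38)$ & $A_4 \times A_7$ & Lemma~\ref{L:surface}(b) & 0 \\
6 & $(6,14,26 \text{ or } 34)$ & $A_2 \times A_3 \times A_6$ & \S\ref{sec:six} & 1 \\
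\hline
7 & $(6,18,18)$ & $A_2^2 \times A_6^2$ & \S\ref{sec:seven} & 1 \\
7 & $(7,15,31)$ & $A_2 \times A_6 \times A_7$ & Lemma~\ref{L:bielliptic} & 0
\end{tabular}
\medskip
\caption{The point counts allowed by Theorem~\ref{T:list}, and where each is treated.}
\label{table:cases}
\end{table}

\begin{proof}
We compare Lemma~\ref{L:inert} with Table~\ref{table:simple}. For $g = 6$, the values of $N_1$ and $N_2$ allow only the listed products, $A_1 \times A_7$, and $A_1 \times A_2 \times A_4$. The last two have $n_4 \geq 48 > N_4$. For $g = 7$, the condition on $N_4$ suffices. The value $N_4 = 18$ forces $n_4 = 9+9$, the value $N_4 = 31$ forces $n_4 = 9+22$, and the remaining factors are copies of $A_2$.

In the four rows where $P$ is isogenous to the product of a surface and a threefold, \eqref{eq:glue} shows that the surface $B \subset P$ has $d(B) = 1$. This contradicts Lemma~\ref{L:surface}(b).

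In the rows $A_2 \times A_4 \times A_6$ and $A_2 \times A_6 \times A_7$, take $B \sim A_6$. Then $d(B)$ divides 3 by \eqref{eq:glue}, so $d(B) = 3$. Lemma~\ref{L:bielliptic} below gives $N_4 \leq 18$, a contradiction. The other four rows are treated in \S\S\ref{sec:seven}--\ref{sec:five}.
\end{proof}

\section{Double covers}

We first record what happens when $\chi$ descends along a map of degree 2.

\begin{lemma} \label{L:descent}
Let $C \to Y$ be a separable double cover such that $\chi$ is the pullback of a quadratic character $\chi_1$ of $Y$. Let $\chi_2$ be the product of $\chi_1$ with the character of $C \to Y$. Let $P_j$ be the Prym variety of $\chi_j$, and let $r_j$ count the rational points at which $\chi_j$ ramifies. Then $P \sim P_1 \times P_2$, and for $j = 1,2$,
\[
N_1(Y) = T_1(P_j) + r_j, \qquad N_1 \leq 2T_1(P_j) + \dim P_j.
\]
\end{lemma}
\begin{proof}
Both characters pull back to $\chi$, and $L(\chi) = L(\chi_1)L(\chi_2)$. No rational point of $Y$ splits for $\chi_j$, because a place of $C$ above it would be split of degree at most 2. This gives the equality. Since $\chi$ is unramified, a point where $\chi_j$ ramifies also ramifies in $C$. Hence $N_1 \leq 2T_1(P_j) + r_j$. Finally $g_Y \geq 1$ by Lemma~\ref{L:inert}, so $r_j \leq \dim P_j$ by \eqref{eq:conductor}.
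\end{proof}

Two of our three curves will be built from the following character.

\begin{lemma} \label{L:xi}
Let $Y$ have genus at most $1$, and let $\xi$ be a quadratic character of $Y$ with $P_\xi \sim A_2 \times A_6$. Then $Y \cong E_3$, all places of degree at most $2$ are inert, and $\ff(\xi) = 2Q$ for a place $Q$ of degree $3$. For each of the two places $Q$ there is exactly one such character $\xi_Q$.
\end{lemma}
\begin{proof}
Here $T_1 = T_2 = 3$, so \eqref{eq:traces} gives $i_1 \geq 3$ and $i_2 \geq 3$. This forces $Y \cong E_3$, with all six places of degree at most 2 inert. By \eqref{eq:conductor}, $\ff(\xi) = 2Q$. The product of two distinct such characters with the same $Q$ would define a curve of genus at most 4 with $N_1 = 6$ and $N_2 = 18$. This violates \eqref{eq:bound}, as $168 > 148$.

For existence, write $E_3$ as $v^2+v = u^3$, with rational points $O$, $p_0 = (0,0)$ and $p_1 = (0,1)$. The character $\xi_0$ of $w^2+w = u+1$ has conductor $2O$, and $p_0$ and $p_1$ are inert. So $L(\xi_0,z) = 1-2z+2z^2$, which belongs to $A_2$.

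Let $\omega$ be a primitive cube root of unity, and let $\rho$ be the unramified character taking the values $1,\omega,\omega^2$ at $p_0,p_1,O$. The quadratic polynomial $L(\xi_0\rho,z)$ has linear coefficient $-1-\omega = \omega^2$. Its inverse roots have absolute value $\sqrt2$, so it equals $1+\omega^2z+2\omega z^2$. Its product with its conjugate is $1-z-z^2-2z^3+4z^4$, which belongs to $A_6$. Thus the pullback of $\xi_0$ to the genus-1 cover defined by $\rho$ is a character $\xi_Q$. Applying $-1$ gives the other one.
\end{proof}

\begin{lemma} \label{L:bielliptic}
Suppose that $N_1 \geq 5$ and that $P$ contains $B \sim A_6$ with $d(B) = 3$. Then $C$ is a separable double cover of $E_3$, and $\chi$ is the pullback of some $\xi_Q$. In particular, $N_4 \leq 2N_4(E_3) = 18$.
\end{lemma}
\begin{proof}
By Lemma~\ref{L:surface}(a,c), $k = 2$ and $g_{W'} \leq 4$. Hence $g_W \in \{1,2\}$, and $C \to W$ is separable. Apply Lemma~\ref{L:descent} with $\chi_1 = \chi_W$. The variety $P_1$ has $A_6$ as a factor, and its dimension is $g_{W'} - g_W \leq 3$. If $P_1 \sim A_6$, then $N_1 \leq 4$. Therefore $P_1 \sim A_2 \times A_6$ and $g_W = 1$, and Lemma~\ref{L:xi} applies.
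\end{proof}

\section{The bielliptic case in genus 7}
\label{sec:seven}

To apply Lemma~\ref{L:bielliptic} when $A_6$ occurs twice in $P$, we must choose the surface $B$ well.

\begin{lemma} \label{L:hermitian}
Suppose $P \sim A_2^r \times A_6^2$ with $r \in \{1,2\}$. Then $r = 2$, and $P$ contains some $B \sim A_6$ with $d(B) = 3$.
\end{lemma}
\begin{proof}
Take $A_6$ to be the complement of $E_4$ in the Weil restriction of $E_4$ from $\FF_8$ to $\FF_2$. It is ordinary, with Frobenius $\omega(-1+\sqrt{-7})/2$. The product polarization restricts to a polarization $\mu$ on $A_6$ of degree 9.

Put $\calO = \ZZ[F,V]$ and $\calO^+ = \ZZ[t]$, with fraction fields $K = \QQ(\sqrt{-3},\sqrt{-7})$ and $K^+ = \QQ(\sqrt{21})$. The ring $\calO^+$ is maximal, and the relative discriminant $t^2-8 = t-3$ is a unit. So $\calO$ is maximal of discriminant $21^2$. The prime 2 is inert in $\calO^+$, and $\fp = (t-2)$, of norm 9, is the only prime of $\calO$ above 3. The Minkowski bound is less than 4, so $\calO$ is a principal ideal domain. Also $\ker \mu = A_6[\fp]$. The totally positive units of $\calO^+$ are the powers of the fundamental unit $3-t = (1-F)(1-V)$, so they are norms of units of $\calO$.

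Let $A \subset P$ be the subvariety isogenous to $A_6^2$. Ordinary abelian varieties in this isogeny class correspond to $\calO$-lattices of rank 2 \cite{deligne}, so $A \cong A_6^2$. Write $\lambda|_A = (\mu \times \mu)H$, where $H$ is a totally positive Hermitian matrix over $K$. Then
\[
d(A) = 9\,\mathrm{N}_{K^+/\QQ}(\det H).
\]
Applying \eqref{eq:glue} and Lemma~\ref{L:surface}(b) to the complement of $A$, we find that $d(A)$ divides $3^r$ and is not 1. It is not 3, because 3 is not a square modulo 7 and hence not a norm from $K^+$. So $r = 2$ and $d(A) = 9$. The kernel of $\lambda|_A$ has order 81 and is killed by $t-2$, so it equals $A[\fp] = \ker(\mu \times \mu)$. Therefore $H \in \GL_2(\calO)$.

It suffices to find $e \in \calO^2$ with $e^*He = 1$. Such a vector defines an embedding $A_6 \to A$ along which $\lambda$ pulls back to $\mu$.

The quadratic form $\Tr_{K^+/\QQ}(e^*He)$ on $\calO^2 \cong \ZZ^8$ has determinant $(21^2/2^4)^2$. Hermite's constant in dimension 8 is 2 \cite{blichfeldt}, so the form takes a nonzero value at most $2(21^2/2^4)^{1/4} = \sqrt{21}$. An irrational totally positive element of $\calO^+$ has trace greater than $\sqrt{21}$. Hence some $e$ has $e^*He \in \{1,2\}$.

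Suppose $e^*He = 2$. If $e$ is not primitive, then it is a multiple of a vector whose value is a unit, since 2 is prime in $\calO^+$. Rescaling that vector gives the value 1. If $e$ is primitive, extend it to a basis $e,e'$, and scale $e'$ so that the Gram matrix
\[
\begin{pmatrix} 2 & b \\ \overline{b} & c \end{pmatrix}
\]
has determinant 1. Then $b\overline{b} \equiv 1 \pmod 2$. In $\calO/2 \cong \FF_4 \times \FF_4$ the elements of norm 1 are $1,\omega,\omega^2$. After adding a multiple of $e$ to $e'$, we may therefore assume that $b$ is a root of unity. Then $c = 1$.
\end{proof}

\begin{lemma} \label{L:genus7}
Exactly one curve $C$ has $P \sim A_2^2 \times A_6^2$. It is bielliptic, and $\Aut(C) \cong D_6$.
\end{lemma}
\begin{proof}
By Lemmas~\ref{L:hermitian} and~\ref{L:bielliptic}, we are in the situation of Lemma~\ref{L:descent} with $Y = E_3$ and $\chi_1 = \xi_Q$. Then $P_2 \sim A_2 \times A_6$ as well. Since $\chi_2 \neq \chi_1$, Lemma~\ref{L:xi} gives $\chi_2 = \xi_{Q'}$, where $Q'$ is the other place of degree 3. So $C$ is the double cover of $E_3$ defined by $\xi_Q\xi_{Q'}$.

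Conversely, this double cover has conductor $2Q+2Q'$ and hence genus 7. The pullback of $\xi_Q$ has $L$-function $L(\xi_Q)L(\xi_{Q'})$, which has degree 12 and takes the value 1 at $z=1$. By \eqref{eq:conductor}, the pullback is unramified.

By the Castelnuovo--Severi inequality, the bielliptic involution is unique and hence central. The automorphism group of $E_3$ as a curve is $S_3$. It preserves $\xi_Q\xi_{Q'}$, so $\Aut(C)$ is a central extension of $S_3$ by $C_2$. The origin splits in $C$, so $-1$ has a lift fixing both points above it, and this lift is an involution. Hence $\Aut(C) \cong S_3 \times C_2 \cong D_6$.
\end{proof}

\section{The case of six rational points in genus 6}
\label{sec:six}

Suppose that $P \sim A_2 \times A_3 \times A_6$, so that $N_1 = 6$ and $a_2(C) = 4$. Take $B \sim A_3$. By \eqref{eq:glue}, $d(B)$ divides 4. By Lemma~\ref{L:surface}(a,d), either $k = 2$ and $g_W \leq 3$, or $k = 4$, $g_{W'} = 2$ and $W \cong \PP^1$.

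\begin{lemma} \label{L:primitive}
The map $C \to W$ does not factor through a map $C \to Y$ of degree $2$. In particular, $k = 4$.
\end{lemma}
\begin{proof}
Suppose that it does. If $C \to Y$ were inseparable, then $Y \cong C$ would have genus at most 3 or be hyperelliptic. So Lemma~\ref{L:descent} applies, with $\chi_1$ the pullback of $\chi_W$. Now $P_1$ has $A_3$ as a factor, so $P_2$ is isogenous to $0$, $A_2$, $A_6$ or $A_2 \times A_6$. Only the last satisfies $6 \leq 2T_1(P_2) + \dim P_2$. Hence $P_1 \sim A_3$, and
\[
N_1(Y) = 3+r_1 = 3+r_2, \qquad \deg \ff(\chi_1) = 6-2g_Y, \qquad \deg \ff(\chi_2) = 8-2g_Y.
\]
We apply \eqref{eq:traces}, using $T_2(P_2) = 3$ and $T_4(P_1) = 7$.
\begin{itemize}
\item If $g_Y = 3$, then $r_1 = 0$ and $r_2 = 1$, a contradiction.
\item If $g_Y = 1$, then $Y \cong E_3$ by Lemma~\ref{L:xi}. This curve has no place of degree 4, which contradicts $T_4(P_1) > 0$.
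\item If $g_Y = 2$, then $\chi_1$ ramifies at a single rational point, and $N_1(Y) = 4$. From $\chi_2$ we get $a_2(Y) \geq 3$. From $\chi_1$ we get $4a_4(Y) \geq 10 + 2a_2(Y)$. So $N_2(Y) \geq 10$ and $N_4(Y) \geq 26$. But in terms of the two roots $\tau$ of $h_{J(Y)}$, we have $N_2(Y) = 13 - \sum \tau^2$, and hence $N_4(Y) = 1 + 8\sum \tau^2 - \sum \tau^4 \leq 25$. \qedhere
\end{itemize}
\end{proof}

We thus have a map $x\colon C \to W = \PP^1$ of degree 4 with no intermediate curve. It is separable, and its monodromy group is $S_4$ or the alternating group. Moreover $\chi = x^*\chi_W$, and the Prym variety of $\chi_W$ is isogenous to $A_3$. By \eqref{eq:traces} and \eqref{eq:conductor}, the places of $\PP^1$ of degree at most 2 are inert for $\chi_W$, and $\ff(\chi_W) = 2S$ for a place $S$ of degree 3.

We recall the cubic resolvent construction. The action of $S_4$ on the vectors $(1,1,-1,-1)$, $(1,-1,1,-1)$ and $(1,-1,-1,1)$ identifies it with the group of $3 \times 3$ signed permutation matrices having an even number of minus signs. So $x$ determines a cubic cover $y\colon R \to \PP^1$ and a quadratic character $\psi$ of $R$ such that $\Ind \psi$ is the standard representation of $S_4$.

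For a character $\xi$ of $R$, write $\xi|$ for its restriction to the id\`eles of $\PP^1$, that is, its transfer. The condition on signs says that $\psi| = 1$. Conversely, every pair $(y,\psi)$ with $\psi| = 1$ comes from a unique separable quartic algebra. For any quadratic character $\theta$ of $\PP^1$,
\begin{equation} \label{eq:resolvent}
\zeta_C = \zeta_{\PP^1} L(\psi), \qquad L(x^*\theta) = L(\theta)\, L(\psi \cdot y^*\theta).
\end{equation}

\begin{lemma} \label{L:six}
Exactly one curve $C$ has $P \sim A_2 \times A_3 \times A_6$. It is Brill--Noether general, and $\Aut(C) \cong C_3$.
\end{lemma}
\begin{proof}
\emph{Uniqueness.} Put $\xi = \psi \cdot y^*\chi_W$. By \eqref{eq:resolvent}, $L(\xi)$ belongs to $A_2 \times A_6$. Its linear term is nonzero, so $R$ has a rational point and is geometrically connected. Since $\xi| = \chi_W^3 = \chi_W$, the character $\xi$ ramifies at some place above $S$. Thus $\deg \ff(\xi) \geq 6$, and $g_R \leq 1$ by \eqref{eq:conductor}. Lemma~\ref{L:xi} gives $(R,\xi) \cong (E_3,\xi_Q)$.

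Next we determine $y$. A place of $C$ of degree 2 above a rational point of $\PP^1$ would be split for $x^*\chi_W$. So all four places of degree 2 lie above the degree-2 place of $\PP^1$. That place therefore splits completely in $C$, and hence in $R$.

It follows that the two geometric fibers of $y$ over that place are conjugate and partition the set $E_3(\FF_4) \setminus E_3(\FF_2)$. They are linearly equivalent, so the sum of the points in each is rational. The group $E_3(\FF_4)/E_3(\FF_2)$ has order 3, and three nonzero elements of it have sum zero only if they are equal. So the two fibers are the two nontrivial cosets of $E_3(\FF_2)$. This determines the subfield $\FF_2(y)$, and shows that every automorphism of $E_3$ preserves it. In the coordinates $v^2+v = u^3$, it is $\FF_2(v)$.

The two choices of $Q$ are exchanged by $-1$. So $(R,y,\xi)$ is unique up to isomorphism. It determines $\psi = \xi \cdot y^*(\xi|)$, and hence $C$.

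\emph{Existence.} Take $R = E_3$, $y = v$ and $\xi = \xi_Q$, and put $\theta = \xi|$ and $\psi = \xi \cdot y^*\theta$. Then $\psi| = \theta^4 = 1$. The map $v$ is totally ramified over the three rational points and unramified elsewhere. Each of the four fibers over places of degree at most 2 consists of three inert places, counted with multiplicity. So these four places are inert for $\theta$.

The place $Q$ is unramified of residue degree 1 over a place $S$ of degree 3. Hence $\theta$ at $S$ agrees on units with $\xi$ at $Q$. This gives $\ff(\theta) = 2S$ and $\ff(\psi) = 2(y^*S - Q)$. By \eqref{eq:conductor} and \eqref{eq:traces}, $P_\theta$ is a surface with $T_1 = 3$ and $T_2 = -1$, so $P_\theta \sim A_3$. Also $L(\psi)$ is a polynomial of degree 12.

By \eqref{eq:resolvent}, the pair $(y,\psi)$ therefore comes from a curve $C$ of genus 6, and $L(x^*\theta) = L(\theta)L(\xi)$ belongs to $A_2 \times A_3 \times A_6$. This polynomial has degree 10, so $x^*\theta$ is unramified by \eqref{eq:conductor}.

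\emph{Automorphisms.} The character $\chi$ is the only one on $C$ with the required property. Otherwise, by Lemma~\ref{L:inert}, a product of two such characters would define a curve of genus 11 with $N_1 = 12$ and $N_2 = 28$. This violates \eqref{eq:bound}, as $288 > 260$.

So every automorphism of $C$ lifts to $C'$. It preserves $B$, and so it descends to $W'$ and to an automorphism of $W$ fixing $S$. The stabilizer of $S$ in $\Aut(\PP^1)$ has order 3. No nontrivial automorphism of $C$ acts trivially on $W$, since there is no intermediate curve. Conversely, the three translations of $E_3$ preserve $\xi_Q$ and $\FF_2(v)$, and they permute the rational points of $\PP^1$ cyclically. They therefore induce automorphisms of $C$. Hence $\Aut(C) \cong C_3$, and a generator fixes no rational point of $C$.

\emph{Generality.} On a curve of genus 6, a bielliptic involution, a $g^2_5$ or a $g^1_3$ on a nonhyperelliptic curve is geometrically unique, and so is rational and $\Aut(C)$-invariant. Our curve has no involution, so it is not bielliptic. If it were a plane quintic, $x$ would be the projection from a unique point of $C$. That point would be rational and fixed by $\Aut(C)$, which is impossible.

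Suppose that $C$ were trigonal. The fiber over the degree-2 place is equivalent to twice a rational fiber, so $\chi = 1$ on it. It cannot consist of three places of degree 2, counted with multiplicity, so it contains at most one. Each of the three rational fibers then contains a place of degree 2. This gives $N_1 = 3$, a contradiction.
\end{proof}

\section{The case of five rational points in genus 6}
\label{sec:five}

In the last case we work with $J(C)$, and use $\chi$ to find how places split in a triple cover.

\begin{lemma} \label{L:five}
Exactly one curve $C$ has $P \sim A_2 \times A_{10}$. It is Brill--Noether general, and $\Aut(C) \cong C_5$.
\end{lemma}
\begin{proof}
\emph{Uniqueness.} By Theorem~\ref{T:list}, $(a_1,\dots,a_5)(C) = (5,5,0,5,3)$. Since $N_4 = n_4(P)$, Lemma~\ref{L:inert} shows that all places of degree at most 4 are inert. The roots of $h_{J(C)}$ have power sums $-2,14,-8,46,-27,164$, so
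\[
h_{J(C)} = (t+2)(t^5-5t^3+5t-1).
\]
The second factor equals $-3$ at $t = -2$. By \eqref{eq:glue}, the elliptic subvariety of $J(C)$ with trace $-2$ gives a map $\varphi\colon C \to E_5$ of degree 3 (compare \cite[Theorem~4.15]{howe}). Let $\delta$ be the sign character of its monodromy.

The curve $E_5$ has no places of degree 2 or 3. The five degree-2 places of $C$ must therefore lie one above each rational point, and each rational fiber consists of a place of degree 1 and a place of degree 2. So $\chi \circ \varphi^*$ is trivial on the rational points, which generate $\Pic(E_5)$.

The places of $C$ of degree 4 or 5 now lie above places of the same degree. A fiber cannot consist of three places of degree 4, counted with multiplicity, since $\chi$ would be $-1$ on it. So the five degree-4 places of $C$ lie one above each degree-4 place of $E_5$, in each case together with a place of degree 8. We conclude that $\varphi$ is not Galois, and that it is unramified with $\delta = -1$ at all ten places of $E_5$ of degree at most 4.

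The different of $\varphi$ has degree 10, and each ramification point has different exponent at least 2. Hence $\varphi$ is branched over a single place $Q$, of degree 5. If $Q$ were totally ramified, then $\delta$ would be unramified. Since $\#E_5(\FF_2)$ is odd, $\delta$ would then be trivial on places of even degree, which is false. So $\varphi^*Q = 2Q_1 + Q_2$ and $\ff(\delta) = 2Q$. The Galois closure of $\varphi$ is then an \'etale cyclic cubic cover of the double cover $\widetilde{E}$ defined by $\delta$.

The place $Q$ determines $\delta$. Indeed, the product of two distinct candidates would define a curve of genus at most 6 with $(N_1,\dots,N_4) = (10,10,10,50)$. This violates \eqref{eq:bound}, as $200 > 180$.

Besides $Q_1$ and $Q_2$, the curve $C$ has just one place of degree 5. So at the other three degree-5 places of $E_5$, Frobenius is once a transposition and twice a 3-cycle. Modulo $z^6$,
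\[
L(\delta,z) \equiv (1+z)^{-5}(1+z^4)^{-5}(1+z^5)^{-1}(1-z^5)^{-2} \equiv 1 - 5z + 15z^2 - 35z^3 + 65z^4 - 100z^5.
\]
This polynomial has degree 10, and its functional equation gives
\[
L(\delta,1) = 33 - 5 \cdot 17 + 15 \cdot 9 - 35 \cdot 5 + 65 \cdot 3 - 100 = 3.
\]
Thus $\Pic^0(\widetilde{E})$ has order 15. The Galois closure is defined by a cubic character of $\Pic(\widetilde{E})$ that is inverted by the involution of $\widetilde{E} \to E_5$. Such a character is determined by its restriction to $\Pic^0(\widetilde{E})$, because the involution fixes the characters that factor through the degree. So it is unique up to inversion, and $Q$ determines the cover $\varphi$. The four choices of $Q$ are permuted transitively by automorphisms of $E_5$, so $C$ is unique.

\emph{Automorphisms.} Every automorphism of $C$ preserves the elliptic subvariety defining $\varphi$. It therefore descends to an automorphism of $E_5$ fixing $Q$, that is, to a translation. Each translation lifts because $Q$ determines $\varphi$, and the lift is unique because $\varphi$ is not Galois. Hence $\Aut(C) \cong C_5$.

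\emph{Generality.} The curve has no involution, so it is not bielliptic. The orders of $\GL_2(\FF_2)$ and $\GL_3(\FF_2)$ are prime to 5, so $C_5$ would act trivially on the target of a $g^1_3$ or a $g^2_5$. This is impossible for a map of degree 3 or an embedding.

\emph{Existence.} Let $X$ be the genus-2 curve
\[
w^2+w = u^3+u+1+u^{-1}.
\]
Its rational points are the ramification points $p_0, p_\infty$ of $u$ and two points $p_1,p_1'$ above $u = 1$. Also $N_2(X) = 8$, so $\Pic^0(X)$ has order 10. The equations $w_1^2+w_1 = u^{-1}$ and $w_2^2+w_2 = u^3+u+1$ define the same character $\chi_0$ of $X$, which is therefore unramified. It equals $1$ at $p_\infty$ and $-1$ at the other three rational points.

Let $\rho$ be an unramified character of order 5 with $\rho(p_1) = 1$, and put $\zeta = \rho(p_\infty)$. The canonical class is $K_X \sim 2p_0 \sim 2p_\infty \sim p_1+p_1'$, so $\rho(p_0) = \zeta$ and $\rho(p_1') = \zeta^2$. By Riemann--Roch, a character $\theta$ of $\Pic(X)$ that is nontrivial on $\Pic^0(X)$ has
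\[
L(\theta,z) = 1 + z\sum_{p \in X(\FF_2)} \theta(p) + 2\theta(K_X)z^2.
\]
Hence for $j = 0,\dots,4$,
\[
L(\chi_0\rho^j,1) = 1 + (\zeta^j - \zeta^j - 1 - \zeta^{2j}) + 2\zeta^{2j} = \zeta^{2j}.
\]
The product of these five values is 1. So on the \'etale cover $C \to X$ defined by $\rho$, which has genus 6, the pullback of $\chi_0$ has relative class number 1. The number of rational points of this curve is divisible by 5. All other genus-6 rows of Table~\ref{table:cases} with that property have been excluded, so $P \sim A_2 \times A_{10}$.
\end{proof}

This completes the proof of Lemma~\ref{L:overview}, and with it the proof of Theorem~\ref{T:main}.

\section{Towards a proof without the list}

The one machine search on which the argument depends is the search for Weil polynomials behind Theorem~\ref{T:list}. We used it for three point counts in each case, and for one complete zeta function in \S\ref{sec:five}. Lemma~\ref{L:inert} and inequalities such as \eqref{eq:bound} already restrict these counts severely, so a derivation of Theorem~\ref{T:list} by hand may be within reach. We have not carried this out.

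\end{document}
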